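\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\heat}{{\sf h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Test}{{\rm Test}(\X)}
\newcommand{\Hess}{{\rm Hess}}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\div}{{\rm div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Parallel transport via oscillating solutions]{Parallel transport on non-collapsed ${\sf RCD}(K,N)$ spaces via oscillating solutions of the continuity equation}
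\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caputo, Gigli and Pasqualetto proved that, on a non-collapsed ${\sf RCD}(K,N)$ space, parallel transport along the flow of a Sobolev vector field exists, is unique and is an isometry. We give a short proof of their theorem, for the same vector fields and in the same function spaces.

The evolution of the metric along the flow is read off from an energy identity for highly oscillating solutions of the scalar continuity equation. After this, only a linear ODE in $\R^N$ remains. No estimate on the differential of the flow is used as an input: we only need the Lusin--Lipschitz property at each fixed time, which already enters the formulation of the result.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

On a Riemannian manifold, parallel transport is found by solving a linear ODE, and it is an isometry because the connection is compatible with the metric. Under a synthetic lower Ricci bound neither fact is clear, since vector fields are only defined almost everywhere and their covariant derivatives are Sobolev objects. This note shows that on non-collapsed ${\sf RCD}$ spaces both can be recovered from one scalar computation.

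We first recall what is known. Petrunin \cite{Petrunin98} constructed a parallel transport along geodesics of Alexandrov spaces. On ${\sf RCD}$ spaces, Gigli and Pasqualetto \cite{GP20} used the second order calculus of \cite{Gigli18} to formulate the problem along test plans. They proved uniqueness, and existence under an additional assumption on the space. Caputo, Gigli and Pasqualetto \cite{CGP} then obtained existence and uniqueness on every non-collapsed ${\sf RCD}(K,N)$ space, along the Regular Lagrangian Flow $(F_t)$ of a Sobolev vector field $(w_t)$. They write a vector field along the flow as $V_t=\d F_t(v_t)$, define its convective derivative by
\[
D_tV_t:=\d F_t(\dot v_t)+\nabla_{V_t}w_t,
\]
and show that $D_tV_t=Z_t$ has exactly one solution with given initial value. They also prove the Leibniz rule for $D_t$, so that parallel transport preserves norms. We reprove these results in Theorems \ref{thm:leibniz} and \ref{thm:main}, using nothing from \cite{CGP} but the definitions.

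\bigskip

The difficulty lies in differentiating $\d F_t$ in time. The argument of \cite{CGP} starts from the sharp bounds on the approximate slopes of the flow proved by Bru\`e, Deng and Semola \cite[Theorem 1.6]{BDS}. It interchanges derivatives in space and time by means of weighted Haj\l asz--Sobolev spaces, an integration theory for $L^0$-modules and a version of Hille's theorem. The Leibniz rule is then reached through density and equicontinuity arguments for difference quotients. We need none of these tools.

Let us describe what replaces them. If a function $\phi_t$ is constant along the trajectories of a smooth flow, then
\begin{equation}\label{eq:goal}
\frac{\d}{\d t}\big(|\nabla\phi_t|^2\circ F_t\big)=-2\la\nabla_{\nabla\phi_t}w_t,\nabla\phi_t\ra\circ F_t.
\end{equation}
Applied to coordinate functions, this tells how the metric evolves along the flow, which is all one needs to know. The usual proof of \eqref{eq:goal} differentiates the transport equation in space, and we cannot do so, because $\phi_t$ need not be Sobolev. We put $\phi_t$ in a phase instead. If $a_t$ is a bounded solution of the continuity equation, then so is $u_t=a_te^{i\phi_t/\eps}$, and the gradient of the phase is detected by the limit
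\[
\int u_t\,(1-\eps^2\Delta)^{-1}\bar u_t\,\d\mm\quad\longrightarrow\quad\int\frac{a_t^2}{1+|\nabla\phi_t|^2}\,\d\mm\qquad\text{as }\eps\downarrow0.
\]
The time derivative of the left hand side is computed by an integration by parts, in which no derivative falls on $u_t$. Letting $\eps\downarrow0$ in the resulting identity gives \eqref{eq:goal}. Bounds on $\d F_t$, its continuity in time and the Leibniz rule then follow by linear algebra.

\bigskip

The ingredients of this argument have a history. The reduction to an ODE at the initial point of each trajectory is from \cite{CGP}. The integration by parts in Lemma \ref{le:energy} is the one behind the commutator estimate of Ambrosio and Trevisan \cite{AT}, which extends that of DiPerna and Lions \cite{DL}. Bru\`e and Semola \cite{BS1,BS2} applied it to Green functions in order to estimate flows. Recovering the gradient of a phase from quadratic expressions in an oscillating function is a basic idea of geometric optics and of the theory of $H$-measures and semiclassical measures \cite{Tartar,Gerard,LP}, and Lemma \ref{le:wkb} is a non-smooth instance of it. In $\R^N$, the differentiability of flows of Sobolev vector fields was studied by other methods in \cite{LBL,ALM,CDL}. What we believe to be new is the combination of these two lemmas into a proof of \eqref{eq:goal}.

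Apart from standard calculus on ${\sf RCD}$ spaces and the existence of the flow, we quote one result: for each fixed $t$, the map $F_t$ and its inverse are Lusin--Lipschitz (Theorem \ref{thm:LL}). This is the property through which $\d F_t$ is defined in \cite{CGP}, and we use it only qualitatively. We do not revisit the comparison with the spaces of \cite{GP20} made in \cite[Section 4.5]{CGP}, nor the appendix of that paper.

\section{Preliminaries}

\subsection{Calculus on ${\sf RCD}$ spaces}

Throughout, $(\X,\sfd,\mm)$ is a non-collapsed ${\sf RCD}(K,N)$ space \cite{DPG}. We use the language of \cite{Gigli18,GPbook}. The spaces $L^0(\X)$ and $L^0(T\X)$ carry the topology of convergence in measure on bounded sets, and identities between their elements hold $\mm$-a.e. The module $L^0(T\X)$ has constant dimension $N$, see \cite{DPG}.

The class of test functions
\[
\Test:=\{f\in D(\Delta):\ f,|\nabla f|\in L^\infty(\X),\ \Delta f\in W^{1,2}(\X)\}
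\]
is dense in $W^{1,2}(\X)$, and its elements are Lipschitz and have Hessian in $L^2$. If $f\in\Test$ and $w\in W^{1,2}_C(T\X)$ is bounded, then $|\nabla f|^2$ and $\d f(w)$ belong to $W^{1,2}(\X)$, with
\begin{equation}\label{eq:calculus}
\d|\nabla f|^2=2\,\Hess f(\nabla f,\cdot),\qquad \d(\d f(w))=\Hess f(w,\cdot)+\la\nabla_\cdot w,\nabla f\ra
\end{equation}
(see \cite{Savare} and \cite[Sections 3.3, 3.4]{Gigli18}). The heat flow $(\heat_s)$ satisfies, for $u\in L^2\cap L^\infty(\X)$ and $s>0$,
\begin{equation}\label{eq:heat}
\|\heat_su\|_{L^\infty}\le\|u\|_{L^\infty},\qquad \||\nabla\heat_su|\|_{L^\infty}\le C_K(1+s^{-1/2})\|u\|_{L^\infty}
\end{equation}
(see \cite{AGS,AGMR}). In particular $\heat_su\in\Test$.

A Borel map defined on $\X$ is \emph{Lusin--Lipschitz} if $\mm$-almost all of $\X$ is covered by countably many Borel sets on each of which the map is Lipschitz. The gradient $\nabla\phi\in L^0(T\X)$ of a Lusin--Lipschitz function $\phi$ is defined on each of these sets as the gradient of a Lipschitz extension. By locality, it does not depend on the choices made.

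A Borel curve $t\mapsto k_t\in L^0(\X)$, $t\in[0,1]$, is identified with a Borel function on $[0,1]\times\X$. We say that it is \emph{of class $L^2$} if $\int_0^1k_t^2\,\d t<\infty$ $\mm$-a.e. We say that it is \emph{of class $AC^2$} if there is a curve $(\dot k_t)$ of class $L^2$ such that
\[
k_t=k_0+\int_0^t\dot k_s\,\d s\quad\mm\text{-a.e.,}\qquad\text{for every }t\in[0,1].
\]
In this case we always use the representatives given by the right hand side. The rules of one-variable calculus can then be applied for $\mm$-a.e.\ fixed $x$. Equivalently, as in \cite{CGP}, the curve is continuous in $L^0(\X)$ and $t\mapsto k_t(x)$ is in $W^{1,2}(0,1)$ for $\mm$-a.e.\ $x$. Curves of vectors or matrices of functions are treated entry by entry.

\subsection{Regular Lagrangian Flows}\label{se:flows}

We fix a vector field $(w_t)\in L^2([0,1],W^{1,2}_C(T\X))$, supported in a fixed ball, such that $w_t\in D(\div)$ for a.e.\ $t$ and $|w_t|,\div\,w_t\in L^\infty([0,1]\times\X)$. These are the assumptions of \cite[Section 4.1]{CGP}. We denote by $S_t$ the symmetric part of $\nabla w_t$:
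\[
2S_t(V,Z):=\la\nabla_Vw_t,Z\ra+\la\nabla_Zw_t,V\ra.
\]
By \cite{AT}, $(w_t)$ has a unique Regular Lagrangian Flow $(F_t^s)$. We write $F_t:=F_0^t$ and $F_t^{-1}:=F_t^0$, and we shall use the following properties.
\begin{itemize}
\item[i)] $F_t$ and $F_t^{-1}$ are Borel and inverse to each other $\mm$-a.e. Moreover $(F_t)_*\mm=\rho_t\mm$, with $C^{-1}\le\rho_t\le C$ for a constant $C$ independent of $t$.
\item[ii)] For $\mm$-a.e.\ $x$, the curve $t\mapsto F_t(x)$ starts from $x$ and is $\|w\|_{L^\infty}$-Lipschitz.
\item[iii)] For $f\in W^{1,2}(\X)$, the curve $t\mapsto f\circ F_t$ is of class $AC^2$, with derivative $\d f(w_t)\circ F_t$.
\end{itemize}
By (i), if $k\in L^2([0,1]\times\X)$ then $(k_t\circ F_t)$ is in $L^2([0,1]\times\X)$ too, and hence is of class $L^2$. In particular
\[
\Lambda:=\int_0^1|\nabla w_t|\circ F_t\,\d t<\infty\qquad\mm\text{-a.e.}
\]

\begin{lemma}\label{le:comp}
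The maps $(t,k)\mapsto k\circ F_t$ and $(t,k)\mapsto k\circ F_t^{-1}$ are continuous from $[0,1]\times L^0(\X)$ to $L^0(\X)$.
\end{lemma}
\begin{proof}
By (i) and (ii), composition with $F_t$ and composition with $F_t^{-1}$ are continuous on $L^0(\X)$, uniformly in $t$. It therefore suffices to prove continuity in $t$ for fixed $k$. For $k\circ F_t$, this follows from (ii) if $k$ is continuous, and by density in general. Applying this to $k\circ F_t^{-1}$, we get
\[
k\circ F_s^{-1}-k\circ F_t^{-1}=\big(k-(k\circ F_t^{-1})\circ F_s\big)\circ F_s^{-1}\to0\qquad\text{as }s\to t.\qedhere
\]
\end{proof}

The next statement is the qualitative content of \cite[Proposition 3.3]{BDS}. For compact spaces it goes back to \cite{BS1}, and in $\R^N$ to \cite{ALM,CDL}. It covers $F_t^{-1}$ because this is the flow at time $t$ of $s\mapsto-w_{t-s}$.

\begin{theorem}\label{thm:LL}
For every $t\in[0,1]$, the maps $F_t$ and $F_t^{-1}$ are Lusin--Lipschitz.
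\end{theorem}

Together with (i), this shows that $h\circ F_t$ and $h\circ F_t^{-1}$ are Lusin--Lipschitz whenever the function $h$ is.

\section{Two properties of the resolvent}

In this section and in the proof of Proposition \ref{prop:key}, functions and vector fields may be complex valued. Scalar products and tensors are extended bilinearly, so that $|Y|^2=\la Y,\bar Y\ra$. For $\eps\in(0,1]$ we equip $W^{1,2}(\X)$ with the Hermitian product
\[
(b,\eta)_\eps:=\int b\,\bar\eta+\eps^2\la\nabla b,\nabla\bar\eta\ra\,\d\mm
\]
and with the associated norm $\|\cdot\|_\eps$. The resolvent $R_\eps:=(1-\eps^2\Delta)^{-1}$ is characterized by
\begin{equation}\label{eq:res}
(R_\eps u,\eta)_\eps=\int u\,\bar\eta\,\d\mm\qquad\forall u\in L^2(\X),\ \eta\in W^{1,2}(\X).
\end{equation}
From \eqref{eq:res}, the formula $R_\eps=\int_0^\infty e^{-s}\heat_{\eps^2s}\,\d s$ and \eqref{eq:heat}, we get
\begin{equation}\label{eq:resbound}
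\|R_\eps u\|_\eps\le\|u\|_{L^2},\qquad\big\||R_\eps u|+\eps|\nabla R_\eps u|\big\|_{L^\infty}\le C\|u\|_{L^\infty},
\end{equation}
where $C$ depends only on $K$.

\subsection{Oscillating data}

\begin{lemma}\label{le:wkb}
Let $a\in L^2(\X)$ and $\phi$ be real valued, with $\phi$ Lusin--Lipschitz. Put $q:=(1+|\nabla\phi|^2)^{-1}$ and $b_\eps:=R_\eps(ae^{i\phi/\eps})$. Then, as $\eps\downarrow0$,
\[
c_\eps:=e^{-i\phi/\eps}b_\eps\to aq\quad\text{in }L^2(\X),\qquad
Y_\eps:=\eps e^{-i\phi/\eps}\nabla b_\eps\to iaq\nabla\phi\quad\text{in }L^2(T\X).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:res} with $\eta=b_\eps$, and by the definition of $q$,
\begin{equation}\label{eq:norms}
\|c_\eps\|_{L^2}^2+\|Y_\eps\|_{L^2}^2=\int a\,\bar c_\eps\,\d\mm,\qquad
\|aq\|_{L^2}^2+\|aq\nabla\phi\|_{L^2}^2=\int a^2q\,\d\mm.
\end{equation}
Thus the pair $(c_\eps,Y_\eps)$ and its claimed limit are linear in $a$ and have norm at most $\|a\|_{L^2}$. By density, we may assume that $a$ vanishes outside a Borel set on which $\phi$ is Lipschitz. The quantities that must tend to zero are the $L^2$ norms of
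\[
b_\eps-aqe^{i\phi/\eps}\qquad\text{and}\qquad\eps\nabla b_\eps-iaqe^{i\phi/\eps}\nabla\phi,
\]
which do not change if $\phi$ is modified outside this set. So we may assume that $\phi$ is Lipschitz on $\X$.

Then $c_\eps\in W^{1,2}(\X)$ and $Y_\eps=\eps\nabla c_\eps+ic_\eps\nabla\phi$. Hence $\eps c_\eps$ is bounded in $W^{1,2}(\X)$ and tends to $0$ in $L^2(\X)$, so that $\eps\nabla c_\eps\rightharpoonup0$. Every weak limit point of $(c_\eps,Y_\eps)$ is therefore of the form $(c,ic\nabla\phi)$. Testing \eqref{eq:res} with $\eta e^{i\phi/\eps}$, for real $\eta\in W^{1,2}(\X)$, gives
\[
\int c_\eps\eta+\la Y_\eps,\eps\nabla\eta-i\eta\nabla\phi\ra\,\d\mm=\int a\eta\,\d\mm.
\]
In the limit we find $c(1+|\nabla\phi|^2)=a$, that is, $c=aq$. This proves weak convergence. By \eqref{eq:norms} the norms converge as well, so the convergence is strong.
\end{proof}

\subsection{An integration by parts formula}

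Here $w$ stands for $w_t$ at a fixed time at which it is Sobolev, bounded and has bounded divergence, and $S$ stands for $S_t$.

\begin{lemma}\label{le:energy}
Let $u\in L^2\cap L^\infty(\X)$ and $b:=R_\eps u$, and let $r\in W^{1,2}\cap L^\infty(\X)$ be real valued. Then
\[
2\Re\int u\Big(\d\bar b(w)+\frac i\eps r\bar b\Big)\d\mm
=\int2\eps^2S(\nabla b,\nabla\bar b)-\big(|b|^2+\eps^2|\nabla b|^2\big)\div\,w-2\eps\Im\la\bar b\nabla b,\nabla r\ra\,\d\mm.
\]
\end{lemma}
\begin{proof}
Replace $u$ by $\heat_su$, and thus $b$ by $\heat_sb$. By \eqref{eq:resbound}, as $s\downarrow0$ the functions $\heat_sb$ and their gradients converge in $L^2$ and stay bounded, so they converge in $L^4$. Both sides of the identity therefore pass to the limit, and we may assume that $\Re b$ and $\Im b$ are test functions.

For a real test function $f$, \eqref{eq:calculus} gives
\[
-2\int\Delta f\,\d f(w)\,\d\mm=\int\d|\nabla f|^2(w)+2S(\nabla f,\nabla f)\,\d\mm=\int2S(\nabla f,\nabla f)-|\nabla f|^2\div\,w\,\d\mm,
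\]
while $2\int f\,\d f(w)\,\d\mm=-\int f^2\div\,w\,\d\mm$. Since $u=b-\eps^2\Delta b$, applying these identities to $\Re b$ and $\Im b$ proves the claim for $r=0$. For the remaining term, \eqref{eq:res} with $\eta=rb$ gives
\[
\int ur\bar b\,\d\mm=\int r\big(|b|^2+\eps^2|\nabla b|^2\big)\,\d\mm+\eps^2\int\la\bar b\nabla b,\nabla r\ra\,\d\mm.
\]
The first integral on the right is real. Multiplying by $2i/\eps$ and taking real parts, we conclude.
\end{proof}

\section{Parallel transport along the flow}

\subsection{Evolution of gradients}

The following proposition is the core of the paper. For $f=0$ it is \eqref{eq:goal}; the function $f$ is included in order to get continuity in time.

\begin{proposition}\label{prop:key}
Let $h$ be a real Lusin--Lipschitz function and let $f\in\Test$. Put
\[
\phi_t:=h\circ F_t^{-1}+f,\qquad r_t:=\d f(w_t),\qquad
\beta_t:=2\la\nabla r_t,\nabla\phi_t\ra-2S_t(\nabla\phi_t,\nabla\phi_t).
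\]
Then $t\mapsto|\nabla\phi_t|^2\circ F_t$ is of class $AC^2$, with derivative $\beta_t\circ F_t$.
\end{proposition}
\begin{proof}
Each $\phi_t$ is Lusin--Lipschitz by Theorem \ref{thm:LL}; put $q_t:=(1+|\nabla\phi_t|^2)^{-1}$. The function $r$ is bounded, and $|\nabla r|\in L^2([0,1]\times\X)$ by \eqref{eq:calculus}.

\smallskip
\noindent{\sc Step 1: the energy identity.} Fix a bounded Borel set $E\subset\X$ and $\eps\in(0,1]$, and define
\[
a_t:=\rho_t\,(\chi_E\circ F_t^{-1}),\qquad u_t:=a_te^{i\phi_t/\eps},\qquad b_t:=R_\eps u_t.
\]
Since $a_t\mm=(F_t)_*(\chi_E\mm)$, the functions $a_t$ are uniformly bounded in $L^2\cap L^\infty(\X)$, and for $\eta\in W^{1,2}(\X)$ we have
\[
(b_t,\eta)_\eps=\int u_t\bar\eta\,\d\mm=\int_Ee^{i(h+f\circ F_t)/\eps}\,(\bar\eta\circ F_t)\,\d\mm.
\]
We differentiate the last integrand in $t$, using property (iii) of the flow, and apply Fubini's theorem. This yields
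\[
(b_t-b_0,\eta)_\eps=\int_0^t\ell_s(\eta)\,\d s,\qquad\text{where}\quad
\ell_s(\eta):=\int u_s\Big(\d\bar\eta(w_s)+\frac i\eps r_s\bar\eta\Big)\d\mm.
\]
We have $|\ell_s(\eta)|\le C_\eps\|\eta\|_\eps$. Hence $t\mapsto b_t$ is a Lipschitz curve in the separable Hilbert space $W^{1,2}(\X)$, and $(\dot b_t,\cdot)_\eps=\ell_t$ for a.e.\ $t$. Therefore $\frac{\d}{\d t}\|b_t\|_\eps^2=2\Re\ell_t(b_t)$, and Lemma \ref{le:energy} gives, for every $t$,
\begin{equation}\label{eq:energy}
\begin{split}
\|b_t\|_\eps^2-\|b_0\|_\eps^2=\int_0^t\!\!\int 2\eps^2S_s(\nabla b_s,\nabla\bar b_s)&-\big(|b_s|^2+\eps^2|\nabla b_s|^2\big)\div\,w_s\\
&-2\eps\Im\la\bar b_s\nabla b_s,\nabla r_s\ra\,\d\mm\,\d s.
\end{split}
\end{equation}

\smallskip
\noindent{\sc Step 2: the limit $\eps\downarrow0$.} For each fixed $s$ we apply Lemma \ref{le:wkb} to $a_s$ and $\phi_s$. By \eqref{eq:resbound}, its convergences also hold in $L^4$. The factors $e^{-i\phi_s/\eps}$ cancel in the following products, so that in $L^1\cap L^2$ we have
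\begin{equation}\label{eq:limits}
\begin{aligned}
|b_s|^2&\to a_s^2q_s^2,&\qquad |b_s|^2+\eps^2|\nabla b_s|^2&\to a_s^2q_s,\\
\eps\bar b_s\nabla b_s&\to ia_s^2q_s^2\nabla\phi_s,&\qquad\eps^2\nabla b_s\otimes\nabla\bar b_s&\to a_s^2q_s^2\,\nabla\phi_s\otimes\nabla\phi_s.
\end{aligned}
\end{equation}
The curve $s\mapsto b_s\in W^{1,2}(\X)$ is continuous, so these limits are Borel in $s$. Taking quotients and letting $E\uparrow\X$, we see that $\rho_s$ and $\nabla\phi_s$ are Borel in $s$ too.

By \eqref{eq:resbound}, the inner integral in \eqref{eq:energy} is bounded by $C(1+\|\nabla w_s\|_{L^2}+\|\nabla r_s\|_{L^2})$, with $C$ independent of $\eps$ and $s$. Thus \eqref{eq:limits} and dominated convergence give
\begin{equation}\label{eq:integrated}
\int a_t^2q_t\,\d\mm-\int a_0^2q_0\,\d\mm=-\int_0^t\!\!\int a_s^2q_s\big(\div\,w_s+q_s\beta_s\big)\,\d\mm\,\d s\qquad\forall t\in[0,1].
\end{equation}

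\smallskip
\noindent{\sc Step 3: localization.} Notice that $|q_s\beta_s|\le2|\nabla r_s|+2|\nabla w_s|$, and that
\[
\int a_s^2k\,\d\mm=\int_E(\rho_sk)\circ F_s\,\d\mm
\]
whenever either side makes sense. As $E$ is arbitrary, \eqref{eq:integrated} says that $y_t:=(\rho_tq_t)\circ F_t$ is of class $AC^2$ and solves
\[
\dot y_t=-y_t\,(\div\,w_t+q_t\beta_t)\circ F_t,\qquad y_0=q_0.
\]
Hence
\[
(\rho_tq_t)\circ F_t=q_0\exp\Big(-\int_0^t(\div\,w_s+q_s\beta_s)\circ F_s\,\d s\Big).
\]
For $h=f=0$ this reads $\rho_t\circ F_t=\exp(-\int_0^t\div\,w_s\circ F_s\,\d s)$. Dividing the second identity by the first, we obtain
\[
\big(1+|\nabla\phi_t|^2\big)\circ F_t=\big(1+|\nabla\phi_0|^2\big)\exp\Big(\int_0^t(q_s\beta_s)\circ F_s\,\d s\Big).
\]
The right hand side is of class $AC^2$. Its derivative is $(1+|\nabla\phi_t|^2)\circ F_t$ times $(q_t\beta_t)\circ F_t$, which is $\beta_t\circ F_t$.
\end{proof}

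From now on all functions are real. Taking $f=0$ and using Gronwall's lemma, we get for every Lusin--Lipschitz $h$ and every $t$
\begin{equation}\label{eq:gronwall}
e^{-\Lambda}|\nabla h|\le|\nabla(h\circ F_t^{-1})|\circ F_t\le e^\Lambda|\nabla h|.
\end{equation}

\subsection{Lagrangian coordinates and the differential of the flow}

The gradients of countably many test functions generate $L^0(T\X)$. So $\X$ has a countable Borel partition, up to a null set, on each piece of which the gradients of some $N$ test functions form a basis. Gluing these functions, we obtain Lusin--Lipschitz functions $\xi^1,\dots,\xi^N$ whose gradients are a basis of $L^0(T\X)$. We transport them by setting $\xi^i_t:=\xi^i\circ F_t^{-1}$, and we introduce the matrices
\[
G_t^{ij}:=\la\nabla\xi_t^i,\nabla\xi_t^j\ra\circ F_t,\qquad
B_t^{ij}:=\la\nabla\xi_t^i,\nabla_{\nabla\xi_t^j}w_t\ra\circ F_t.
\]
By polarization, Proposition \ref{prop:key} shows that $(G_t)$ is of class $AC^2$ with
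\begin{equation}\label{eq:Gdot}
\dot G_t=-B_t-B_t^{\sf T}.
\end{equation}
It also shows, together with \eqref{eq:calculus}, that for $f\in\Test$ the curve $t\mapsto\la\nabla\xi_t^i,\nabla f\ra\circ F_t$ is of class $AC^2$ with
\begin{equation}\label{eq:mixed}
\frac{\d}{\d t}\big(\la\nabla\xi_t^i,\nabla f\ra\circ F_t\big)=\big(\Hess f(w_t,\nabla\xi_t^i)-\la\nabla\xi_t^i,\nabla_{\nabla f}w_t\ra\big)\circ F_t.
\end{equation}
Applying \eqref{eq:gronwall} to the rational linear combinations of the $\xi^i$, and using the continuity of $t\mapsto G_t(x)$, we find that $\mm$-a.e.
\begin{equation}\label{eq:Gbound}
e^{-2\Lambda}G_0\le G_t\le e^{2\Lambda}G_0\qquad\forall t\in[0,1].
\end{equation}
In particular $G_t$ is invertible, and $\nabla\xi_t^1,\dots,\nabla\xi_t^N$ is a basis of $L^0(T\X)$ for every $t$. We can thus identify $V\in L^0(T\X)$ with its coordinates
\[
[V]_t:=\big(\la\nabla\xi_t^i,V\ra\circ F_t\big)_{i=1,\dots,N}\in L^0(\X)^N.
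\]
The map $V\mapsto[V]_t$ is a linear bijection, and
\begin{equation}\label{eq:coord}
V=\sum_j\big((G_t^{-1}[V]_t)_j\circ F_t^{-1}\big)\nabla\xi_t^j,\qquad
\la V,Z\ra\circ F_t=[V]_t\cdot G_t^{-1}[Z]_t.
\end{equation}

The differential of $F_t$ is defined in \cite{CGP} by the chain rule \eqref{eq:defdF} below. In our coordinates it is the identity.

\begin{lemma}\label{le:dF}
For every $t$ there is a unique map $\d F_t:L^0(T\X)\to L^0(T\X)$ such that
\begin{equation}\label{eq:defdF}
\la\nabla k,\d F_t(v)\ra\circ F_t=\la\nabla(k\circ F_t),v\ra
\end{equation}
for every $v\in L^0(T\X)$ and every Lusin--Lipschitz function $k$. It is the linear bijection given by
\begin{equation}\label{eq:dFcoord}
[\d F_t(v)]_t=[v]_0.
\end{equation}
Moreover $e^{-\Lambda}|v|\le|\d F_t(v)|\circ F_t\le e^\Lambda|v|$, and both $\d F_t(v)$ and $(\d F_t)^{-1}(v)$ depend continuously on $(t,v)\in[0,1]\times L^0(T\X)$.
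\end{lemma}
\begin{proof}
Choosing $k=\xi_t^i$ in \eqref{eq:defdF} gives \eqref{eq:dFcoord}, hence uniqueness. Conversely, define $\d F_t$ by \eqref{eq:dFcoord}. Given $k$, put $h:=k\circ F_t$ and write $\nabla h=\sum_ih_i\nabla\xi^i$ with $h_i\in L^0(\X)$. For $c\in\Q^N$, the bound \eqref{eq:gronwall} applied to $h-\sum_ic_i\xi^i$ reads
\[
\Big|\nabla k-\sum_ic_i\nabla\xi_t^i\Big|\circ F_t\le e^\Lambda\Big|\nabla h-\sum_ic_i\nabla\xi^i\Big|.
\]
At $\mm$-a.e.\ $x$ this holds for all $c\in\Q^N$, and we can let $c$ tend to $(h_i(x))_i$. We obtain $\nabla k=\sum_i(h_i\circ F_t^{-1})\nabla\xi_t^i$. Consequently
\[
\la\nabla k,\d F_t(v)\ra\circ F_t=\sum_ih_i\la\nabla\xi^i,v\ra=\la\nabla h,v\ra,
\]
which is \eqref{eq:defdF}. The bounds on $|\d F_t(v)|$ follow from \eqref{eq:Gbound} and \eqref{eq:coord}.

By \eqref{eq:mixed} and Lemma \ref{le:comp}, the curve $t\mapsto\la\nabla\xi_t^i,\nabla f\ra$ is continuous in $L^0(\X)$ for every $f\in\Test$. Since the $\xi^j$ are glued from test functions, the same holds for $\la\nabla\xi_t^i,\nabla\xi^j\ra$. Hence $t\mapsto\nabla\xi_t^i$ is continuous in $L^0(T\X)$. By Lemma \ref{le:comp} and \eqref{eq:coord}, the map $V\mapsto[V]_t$ and its inverse are then continuous jointly in $t$ and in their argument. The last claim follows from \eqref{eq:dFcoord}.
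\end{proof}

\subsection{The convective derivative and the Leibniz rule}

We recall the spaces introduced in \cite[Section 4.2]{CGP}.

\begin{definition}
The space $L^2_{fix}$ consists of the Borel curves $t\mapsto v_t\in L^0(T\X)$ such that $(|v_t|)$ is of class $L^2$. The space $AC^2_{fix}$ consists of the continuous curves $(v_t)$ for which there is $(\dot v_t)\in L^2_{fix}$ such that, for every $z\in L^0(T\X)$, the curve $(\la v_t,z\ra)$ is of class $AC^2$ with derivative $\la\dot v_t,z\ra$.

The spaces $L^2_{var}$ and $AC^2_{var}$ consist of the curves $V_t=\d F_t(v_t)$ with $(v_t)$ in $L^2_{fix}$ and in $AC^2_{fix}$, respectively. In the latter case, the convective derivative of $(V_t)$ is
\[
D_tV_t:=\d F_t(\dot v_t)+\nabla_{V_t}w_t.
\]
\end{definition}

By Lemma \ref{le:dF}, the elements of $AC^2_{var}$ are continuous curves in $L^0(T\X)$. Also, $L^2_{var}$ is the set of Borel curves $(V_t)$ such that $(|V_t|\circ F_t)$ is of class $L^2$.

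Since the $\nabla\xi^i$ form a basis, a curve $(v_t)$ is in $L^2_{fix}$ (resp.\ $AC^2_{fix}$) if and only if $([v_t]_0)$ is of class $L^2$ (resp.\ $AC^2$). By \eqref{eq:dFcoord}, a curve $(V_t)$ is therefore in $L^2_{var}$ (resp.\ $AC^2_{var}$) if and only if $([V_t]_t)$ is of class $L^2$ (resp.\ $AC^2$).

Put $M_t:=B_tG_t^{-1}$. The first identity in \eqref{eq:coord} gives $[\nabla_Vw_t]_t=M_t[V]_t$, so that
\begin{equation}\label{eq:Dt}
[D_tV_t]_t=\frac{\d}{\d t}[V_t]_t+M_t[V_t]_t.
\end{equation}
By \eqref{eq:gronwall} we have $|B_t^{ij}|\le e^{2\Lambda}|\nabla\xi^i||\nabla\xi^j|\,|\nabla w_t|\circ F_t$. Together with \eqref{eq:Gbound}, this shows that $(M_t)$ is of class $L^2$.

\begin{theorem}[Leibniz rule]\label{thm:leibniz}
For $(V_t),(Z_t)\in AC^2_{var}$, the curve $t\mapsto\la V_t,Z_t\ra\circ F_t$ is of class $AC^2$, and
\[
\frac{\d}{\d t}\big(\la V_t,Z_t\ra\circ F_t\big)=\la D_tV_t,Z_t\ra\circ F_t+\la V_t,D_tZ_t\ra\circ F_t.
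\]
Moreover, for $f\in\Test$ the constant curve $\nabla f$ belongs to $AC^2_{var}$, and $D_t\nabla f=\nabla_{w_t}\nabla f$.
\end{theorem}
\begin{proof}
By \eqref{eq:Gdot} and \eqref{eq:Gbound}, the curve $(G_t^{-1})$ is of class $AC^2$, with derivative
\[
G_t^{-1}(B_t+B_t^{\sf T})G_t^{-1}=G_t^{-1}M_t+M_t^{\sf T}G_t^{-1}.
\]
Thus, for $\alpha_t:=[V_t]_t$ and $\gamma_t:=[Z_t]_t$, the curve $(\alpha_t\cdot G_t^{-1}\gamma_t)$ is of class $AC^2$ and
\[
\frac{\d}{\d t}\big(\alpha_t\cdot G_t^{-1}\gamma_t\big)=(\dot\alpha_t+M_t\alpha_t)\cdot G_t^{-1}\gamma_t+\alpha_t\cdot G_t^{-1}(\dot\gamma_t+M_t\gamma_t).
\]
By \eqref{eq:coord} and \eqref{eq:Dt}, this is the Leibniz rule. The last claim follows from \eqref{eq:Dt}, because \eqref{eq:mixed} says that $\frac{\d}{\d t}[\nabla f]_t=[\nabla_{w_t}\nabla f]_t-M_t[\nabla f]_t$.
\end{proof}

In \cite{CGP} the rule is also stated in the space $W^{1,2}_{var}$, whose curves are only defined for a.e.\ $t$ and have coordinates in $W^{1,2}(0,1)$ at $\mm$-a.e.\ point. That case follows by passing to the continuous representatives of the coordinates.

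\subsection{Existence and uniqueness}

A \emph{parallel transport} is a curve $(V_t)\in AC^2_{var}$ such that $D_tV_t=0$ for a.e.\ $t$.

\begin{theorem}[Existence and uniqueness of parallel transport]\label{thm:main}
Let $(\X,\sfd,\mm)$ be a non-collapsed ${\sf RCD}(K,N)$ space and let $(w_t)$ be as in Section \ref{se:flows}. For every $\bar V\in L^0(T\X)$ and $(Z_t)\in L^2_{var}$ there is exactly one $(V_t)\in AC^2_{var}$ such that
\begin{equation}\label{eq:problem}
D_tV_t=Z_t\quad\text{for a.e.\ }t\in[0,1],\qquad V_0=\bar V.
\end{equation}
In particular, every $\bar V\in L^0(T\X)$ is the initial value of exactly one parallel transport. Any two parallel transports $(V_t)$ and $(W_t)$ satisfy
\[
\la V_t,W_t\ra\circ F_t=\la V_0,W_0\ra\qquad\forall t\in[0,1].
\]
\end{theorem}
\begin{proof}
By \eqref{eq:Dt}, a curve $(V_t)$ belongs to $AC^2_{var}$ and solves \eqref{eq:problem} if and only if $\alpha_t:=[V_t]_t$ is of class $AC^2$ and solves
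\[
\dot\alpha_t+M_t\alpha_t=[Z_t]_t,\qquad\alpha_0=[\bar V]_0.
\]
For $\mm$-a.e.\ $x$ this is a linear ODE in $\R^N$ whose coefficients and right hand side are in $L^2(0,1)$. It therefore has exactly one solution in $W^{1,2}(0,1)$. The solution is the pointwise limit of the Picard iterates, so it is Borel in $(t,x)$ and defines a curve of class $AC^2$. This proves existence and uniqueness. The last assertion follows from Theorem \ref{thm:leibniz}.
\end{proof}

\begin{remark}
The non-collapsing assumption was used only through Theorem \ref{thm:LL} and the constancy of the dimension of $L^0(T\X)$. The latter holds on every ${\sf RCD}(K,N)$ space with $N<\infty$, by \cite{BS2,GP22}. Hence Theorems \ref{thm:leibniz} and \ref{thm:main} remain true on such a space, with the same proofs, for every vector field as in Section \ref{se:flows} whose flow maps $F_t$ and $F_t^{-1}$ are Lusin--Lipschitz. We do not investigate this condition in the collapsed case.
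\end{remark}

\end{document}
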